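\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\title{Dilation inequalities for Riesz means and\\
Weyl-type bounds with optimal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove universal inequalities with the Weyl exponent for the Riesz means
\[R_\sigma(z)=\sum_k(z-\lambda_k)_+^\sigma\]
of the Dirichlet eigenvalues of a bounded open set in $\R^d$. Harrell and Hermi
showed that $R_\sigma(z)/z^{\sigma+d/2}$ is nondecreasing for $\sigma\ge2$, a
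property that fails for $\sigma<3/2$. We show that nevertheless
$R_\sigma(tz)\ge t^{\sigma+d/2}R_\sigma(z)$ for all $\sigma\ge1$ and $t\ge t_d$,
where $t_d$ is explicit and depends only on $d$. With a threshold depending also
on $\sigma$, this holds at every order above the critical order of Berezin's
inequality, and at no order below it. On simply connected planar domains it holds
for every $\sigma>0$. One consequence is that the means of the eigenvalues of any
bounded open set satisfy
\[\overline{\lambda_k}\big/\overline{\lambda_j}\le(k/j)^{2/d}
\qquad\text{for }k\ge t_d^{d/2}j,\]
in which the coefficient $1$ is optimal.
\end{abstract}

\section{Introduction}

Our subject is the spectrum $\lambda_1\le\lambda_2\le\cdots$ of the Dirichlet
Laplacian $H=H_\Omega$ on a bounded open set $\Omega\subset\R^d$, $d\ge1$. We write
$\overline{\lambda_k}$ for the mean of the first $k$ eigenvalues, $\N(z)=R_0(z)$
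for the number of eigenvalues less than $z$, and
$R_\sigma(z)=\sum_k(z-\lambda_k)_+^\sigma$ for $\sigma>0$. By the Weyl law,
\begin{equation}\label{weyl}
R_\sigma(z)\sim L_\sigma|\Omega|z^{\sigma+\frac d2}\quad(z\to\infty),\qquad
L_\sigma:=(2\pi)^{-d}\int_{|\xi|<1}(1-|\xi|^2)^\sigma d\xi .
\end{equation}
For $\sigma\ge1$ the Berezin--Li--Yau inequality \cite{Ber,LY} states that
\begin{equation}\label{bly}
R_\sigma(z)\le L_\sigma|\Omega|z^{\sigma+\frac d2}\qquad(z>0).
\end{equation}
Let $\sigma_d$ be the infimum of the orders $\sigma>0$ at which \eqref{bly} is
valid for every $\Omega$. P\'olya's conjecture amounts to $\sigma_d=0$. Tang and
Wang \cite[Theorem 1.1]{TW} have recently proved that
\begin{equation}\label{tw}
\N(z)\le\frac{|\Omega|z}{4\pi}\quad\text{for all $z>0$ and all bounded simply
connected domains }\Omega\subset\R^2.
\end{equation}

Universal bounds, in contrast, contain no geometric quantities. They begin with
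Payne, P\'olya and Weinberger \cite{PPW}, and bounds with the growth predicted by
\eqref{weyl} were found in \cite{Yang,HS,CY,Her}. The main theorem of Harrell and
Hermi \cite{HH}, in integrated form, says that for all $t\ge1$,
\begin{equation}\label{hh}
R_\sigma(tz)\ge t^{p}R_\sigma(z),\qquad
p=\begin{cases}\sigma+\frac d2,&\sigma\ge2,\\[2pt]
\sigma+\frac{d\sigma}4,&0<\sigma\le2.\end{cases}
\end{equation}
From it they deduced
\begin{align}
\lambda_{k+1}\big/\overline{\lambda_j}
&\le\Bigl(1+\frac4d\Bigr)\Bigl(\frac kj\Bigr)^{\frac2d},&&k\ge j,\label{hh1}\\
\overline{\lambda_k}\big/\overline{\lambda_j}
&\le2\biggl(\frac{1+\frac d4}{1+\frac d2}\biggr)^{1+\frac2d}
\Bigl(\frac kj\Bigr)^{\frac2d},&&k\ge j\,\frac{1+\frac d2}{1+\frac d4}.\label{hh2}
\end{align}
The method was developed further in \cite{HH2,HS2}, where the Weyl exponent again
requires $\sigma\ge2$. For consecutive eigenvalues the optimal ratio in the plane
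is now known \cite{HSZZ}. We know of no published improvement of the coefficients
in \eqref{hh1} and \eqref{hh2} for large $k/j$ that is uniform in $j$.

Letting $j\to\infty$ with $k/j$ fixed shows that these coefficients cannot be less
than $1+\frac2d$ and $1$, respectively. To reach the latter value one needs
\eqref{hh} with $p=\sigma+\frac d2$ at $\sigma=1$. That inequality is false for $t$
near $1$. We shall prove it for all $t$ beyond a threshold independent of $\Omega$
and $z$, and identify, up to an endpoint, the orders $\sigma$ for which such a
threshold exists.

In place of trace identities we use a variational substitute for the volume, which
bounds the Riesz means from both sides. The lower bound for $\sigma\ge1$ is known
\cite{Lap,HPS}. The upper bound draws on the two terms discarded in the usual proof
of \eqref{bly}, as do the refinements in \cite{Mel,KVW,FLP}, and our estimate of
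these terms is in the spirit of \cite{FLLS}. The idea that an inequality at one
order leaves room at all higher orders was exploited for convex sets by Frank and
Larson; see \cite{FL}.

\section{Dilation inequalities for Riesz means of eigenvalues}

We normalize the Riesz means by
\[F_\sigma(z):=\frac{R_\sigma(z)}{L_\sigma z^{\sigma+d/2}},\]
and write $F_\sigma(z;\omega)$, etc., when $\Omega$ is replaced by another set
$\omega$. Riesz iteration \cite{AL} takes the form
\begin{equation}\label{iter}
F_\sigma(z)=\int_0^1F_\theta(sz)\,\pi_{\theta,\sigma}(s)\,ds,\qquad0\le\theta<\sigma,
\end{equation}
where $\pi_{\theta,\sigma}$ is the probability density proportional to
$s^{\theta+d/2}(1-s)^{\sigma-\theta-1}$. Note that $L_1=\frac2{d+2}L_0$ and
$L_2=\frac4{d+4}L_1$. We fix the constants
\[K:=\frac{d+58}{d+4},\qquad\varepsilon:=\frac1{2(11d+6)},\qquad
\kappa:=\frac\varepsilon K,\qquad t_d:=\frac{1+d/2}\kappa .\]

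\begin{theorem}\label{main}
The inequality
\begin{equation}\label{dil}
R_\sigma(tz)\ge t^{\sigma+\frac d2}R_\sigma(z)\qquad\text{for all }z>0
\end{equation}
holds in each of the following cases, with thresholds independent of $\Omega$.
\begin{itemize}
\item[I.] $\sigma\ge1$ and $t\ge t_d=(d+2)(11d+6)(d+58)/(d+4)$.
\item[II.] $\sigma_d<\sigma<1$ and $t\ge t(\sigma,d)$. This range of $\sigma$ is not empty.
\item[III.] $\Omega\subset\R^2$ is a simply connected domain, $0<\sigma<1$, and $t\ge t(\sigma)$.
\end{itemize}
If $0<\sigma<\sigma_d$, there is an $\Omega$ for which \eqref{dil} fails for every $t>1$.
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item Iterating \eqref{dil} and using \eqref{weyl} gives \eqref{bly}. This proves
the last assertion, and the same iteration shows that the exponent in \eqref{dil}
cannot be increased. Thus P\'olya's conjecture is equivalent to the existence of a
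threshold for every $\sigma>0$.
\item A threshold is necessary whenever $\sigma<3/2$. A cube has
$\lambda_2=(1+\frac3d)\lambda_1$, and its $F_\sigma$ decreases strictly for
$(1+\frac{2\sigma}d)\lambda_1<z<\lambda_2$.
\item Only Case III depends on the preprint \cite{TW}.
\end{enumerate}
\end{remarks}

The proof uses four lemmas, the first two of which suffice for Case I. Let
$\A:=\{\chi\in H^1_0(\Omega):0\le\chi\le1\}$. Our substitute for the volume is the
nonincreasing function
\[M(s):=\sup_{\chi\in\A}\int\bigl(\chi^2-s|\nabla\chi|^2\bigr),\qquad s>0.\]
Since $F_\sigma(z)$ and $M(s/z)$ scale alike under dilations of $\Omega$, we may
take $z=1$ when comparing them. The eigenfunctions $u_j$ are real, orthonormal, and
extended by zero.

\begin{lemma}[cf.~\cite{Lap,HPS}]\label{lower}
For $\sigma\ge1$ we have $F_\sigma(z)\ge M\bigl((\sigma+\frac d2)/z\bigr)$. Also
$(4\pi s)^{d/2}\sum_ke^{-s\lambda_k}\ge M(s)$.
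\end{lemma}

\begin{proof}
Let $0\ne\chi\in\A$ and $E=\int|\nabla\chi|^2/\int\chi^2$. The function
$\chi e^{i\xi\cdot x}$ has Rayleigh quotient $|\xi|^2+E$. For convex $f\ge0$,
Jensen's inequality gives
\[\sum_kf(\lambda_k)\,|(u_k,\chi e^{i\xi\cdot x})|^2\ge f(|\xi|^2+E)\int\chi^2 .\]
Integrate with respect to $(2\pi)^{-d}d\xi$ and use $\int\chi^2u_k^2\le1$. The two
left sides in the lemma are then at least $(1-E/z)_+^{\sigma+d/2}\int\chi^2$ and
$e^{-sE}\int\chi^2$. Both expressions lie above their tangents at $E=0$.
\end{proof}

The principal step is the converse, in which no multiplicative constant may be lost.

\begin{lemma}\label{upper}
Let $\rho=\sum_{\lambda_j<z}u_j^2$, $\rho_1=L_1z^{d/2}/K$, and
$\chi=\min\{1,\sqrt{\rho/\rho_1}\}$. Then $\chi\in\A$, and
\[F_1(z)\le\int\Bigl(\chi^2-\frac\kappa z|\nabla\chi|^2\Bigr)\le M(\kappa/z).\]
\end{lemma}

\begin{proof}
Take $z=1$. Since $\chi$ is a Lipschitz function of the $u_j$ that vanishes at the
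origin, it belongs to $\A$. In $L^2(\R^d)$, let $\Gamma$ be the orthogonal
projection onto the span of $\{u_j:\lambda_j<1\}$, let $P$ be multiplication by the
indicator of $\omega=\{\rho>\rho_1\}$, and let $Q=1-P$. Functions of $\xi$ act as
Fourier multipliers; in particular $B=1-|\xi|^2=B_+-B_-$, with
$B_\pm=\max\{\pm B,0\}$. Writing $\|\cdot\|$ for the Hilbert--Schmidt norm, set
\[G:=\|B_+^{1/2}P(1-\Gamma)\|^2+\|B_-^{1/2}\Gamma\|^2,\qquad
a^2:=\|Q\Gamma\|^2=\int_{\omega^c}\rho .\]
We have $R_1(1)=\|B_+^{1/2}\Gamma\|^2-\|B_-^{1/2}\Gamma\|^2$ and
\[L_1|\omega|=\|B_+^{1/2}P\Gamma\|^2+\|B_+^{1/2}P(1-\Gamma)\|^2.\]
Expanding $\|B_+^{1/2}(P\Gamma+Q\Gamma)\|^2$ and using $B_+\le1$, we get
\begin{equation}\label{u1}
R_1(1)\le L_1|\omega|-G+2a\|QB_+P\|+a^2 .
\end{equation}

\emph{Step 1: a lower bound for $G$.} In Fourier variables $P$ has the kernel
$p(\xi,\xi')=(2\pi)^{-d/2}\widehat{1_\omega}(\xi-\xi')$, the transform being
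unitary. Let $X(\xi,\xi')$ be the kernel of $P\Gamma$. Since
$\|B_-^{1/2}\Gamma\|\ge\|B_-^{1/2}\Gamma P\|$,
\[G\ge\iint\bigl(B_+(\xi)|p-X|^2+B_-(\xi')|X|^2\bigr)\,d\xi\,d\xi'.\]
Minimizing the integrand over $X$ gives
\[G\ge\int k(\eta)|\widehat{1_\omega}(\eta)|^2d\eta,\qquad
k(\eta):=(2\pi)^{-d}\int_{|\xi|<1<|\xi+\eta|}
\frac{B_+(\xi)B_-(\xi+\eta)}{B_+(\xi)+B_-(\xi+\eta)}\,d\xi .\]
Put $h=|\eta|$, and consider a chord of the unit ball parallel to $\eta$, of length
$2r$. Denote the coordinate along it by $s-h/2$, and let $v=s^2$,
$v_\pm=(r\pm h/2)^2$. The region of integration is $s>0$, $v_-<v<v_+$, and the
integrand is $(v_+-v)(v-v_-)/(2sh)$. By Jensen's inequality for $1/v$, the chord
contributes
\[\frac1{4h}\int_{v_-}^{v_+}\frac{(v_+-v)(v-v_-)}v\,dv
\ge\frac1{4h}\,\frac{(2rh)^3/6}{r^2+h^2/4}=\frac{4r^3}3\,\frac{h^2}{h^2+4r^2}.\]
The integrals of $B_+$ and $B_+^2$ along the chord are $\frac43r^3$ and
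$\frac{16}{15}r^5$. Hence the average of $r^2$ over the chords, with weight
$\frac43r^3$, is $5L_2/(4L_1)=5/(d+4)$. A second use of Jensen's inequality yields
\begin{equation}\label{k}
k(\eta)\ge L_1\frac{h^2}{h^2+\mu},\qquad\mu:=\frac{20}{d+4}.
\end{equation}

\emph{Step 2: commutators.} Let $g(\xi)$ be a bounded real scalar or vector
function such that
\[w(\eta):=\tfrac12(2\pi)^{-d}\int|g(\xi+\eta)-g(\xi)|^2d\xi\le L_1\min\{Ah^2,A'\}.\]
By \eqref{k}, $w\le(A\mu+A')k$. Therefore, with squared norms summed over components,
\begin{equation}\label{comm}
\|QgP\|^2=\tfrac12\|[g,P]\|^2=\int w\,|\widehat{1_\omega}|^2\le(A\mu+A')\,G .
\end{equation}
For $AL_1$ we may take $\frac12(2\pi)^{-d}\max_{|e|=1}\int|\partial_eg|^2$. For
$A'L_1$ we may take $2(2\pi)^{-d}\int|g|^2$, or half of this if $g\ge0$.

For $g=B_+$ this gives $A=1$ and $A'=4/(d+4)$, so
\begin{equation}\label{u2}
\|QB_+P\|^2\le\frac{24}{d+4}\,G .
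\end{equation}

Next let $g(\xi)=\xi\min\{1,|\xi|^{-d-2}\}$. Then $|\nabla g|^2$ equals $d$ inside
the unit ball and $d(d+3)|\xi|^{-2d-4}$ outside. Integration gives $A'=2d$ and
$A=\frac{(d+2)^3}{4(d+4)}$, whence
\[A\mu+A'=\frac{5(d+2)^3}{(d+4)^2}+2d\le7d+\frac25 .\]
For $|\xi|^2=e^u>1$, the bound $(1-e^{-x})^2\le\min\{1,x/2\}$ shows that
\[\frac{|\xi-g(\xi)|^2}{B_-(\xi)}=\frac{(1-e^{-(d+2)u/2})^2}{1-e^{-u}}
\le\Bigl(1+\frac1u\Bigr)(1-e^{-(d+2)u/2})^2\le\frac{d+6}4 .\]
Now $|\nabla\sqrt\rho|^2\le\sum_{\lambda_j<1}|\nabla u_j|^2$, $|g|\le1$, and
$Q\xi\Gamma=QgQ\Gamma+QgP\Gamma+Q(\xi-g)\Gamma$. Thus
\begin{equation}\label{u3}
\Bigl(\int_{\omega^c}|\nabla\sqrt\rho|^2\Bigr)^{1/2}\le\|Q\xi\Gamma\|
\le a+\Bigl(\sqrt{7d+\tfrac25}+\sqrt{\tfrac{d+6}4}\Bigr)\sqrt G
\le a+\sqrt{\frac G{2\varepsilon}},
\end{equation}
where the last step uses $(x+y)^2\le\frac43x^2+4y^2$.

\emph{Step 3: conclusion.} Combine \eqref{u1}, \eqref{u2} and \eqref{u3}, and then
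maximize over $G$:
\begin{align*}
R_1(1)+\varepsilon\int_{\omega^c}|\nabla\sqrt\rho|^2-L_1|\omega|
&\le-\frac G2+2a\Bigl(\sqrt{\tfrac{24}{d+4}}+\sqrt{\tfrac\varepsilon2}\Bigr)\sqrt G
+(1+\varepsilon)a^2\\
&\le\Bigl[1+\varepsilon+2\Bigl(\sqrt{\tfrac{24}{d+4}}
+\sqrt{\tfrac\varepsilon2}\Bigr)^2\Bigr]a^2 .
\end{align*}
Since $\varepsilon\le\frac1{6(d+4)}$ and $48+4\sqrt2+\frac13<54$, the bracket is at
most $K$. Finally,
\[L_1|\omega|+Ka^2=L_1\int\chi^2,\qquad
\varepsilon\int_{\omega^c}|\nabla\sqrt\rho|^2=\kappa L_1\int|\nabla\chi|^2.\qedhere\]
\end{proof}

For orders below $1$ we work with truncated means. For $0<\delta\le1$ put
$f_\delta(x)=\min\{x_+,\delta\}$, $\Lambda_\delta=1+\log(1/\delta)$, and
\[\ell_\delta:=(2\pi)^{-d}\int f_\delta(1-|\xi|^2)\,d\xi,\qquad
\Phi_\delta(z):=\frac{\tr f_\delta(1-H/z)}{\ell_\delta\,z^{d/2}} .\]
Then $\delta L_1\le\ell_\delta\le\delta L_0$. For $0<\sigma<1$ and $0\le x\le1$ we have
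$x^\sigma=\sigma x+\sigma(1-\sigma)\int_0^1f_\delta(x)\delta^{\sigma-2}d\delta$, so
\begin{equation}\label{mix}
F_\sigma(z)=\frac{\sigma L_1}{L_\sigma}F_1(z)+\frac{\sigma(1-\sigma)}{L_\sigma}
\int_0^1\Phi_\delta(z)\,\ell_\delta\,\delta^{\sigma-2}d\delta .
\end{equation}
The weights in \eqref{mix} have total mass $1$, and all powers of $\Lambda_\delta$
are integrable against them. In the next two lemmas $C$ depends only on $d$.

Let $\T$ be the flat torus obtained from $[-n/2,n/2]^d$. On $\T$ let $B=1+\Delta$,
with quadratic form $q[u]=\int(|u|^2-|\nabla u|^2)$. The symbol $o(1)$ refers to
$n\to\infty$.

\begin{lemma}\label{torus}
{\rm(a)} Let $\phi\in H^1_{\rm loc}(\R^d)$ take values in $[0,\pi/2]$ and be
constant outside a bounded set. If $D\subset\T$ is open and $\sin\phi\in H^1_0(D)$, then
\[\tr f_\delta(1-H_D)\ge\frac{\tr f_\delta(B)}{n^d}\int_\T\sin^2\phi
-C\delta\Lambda_\delta^2\int\bigl(|\nabla\phi|^2+|\nabla\cos\phi|\bigr)-o(1).\]
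{\rm(b)} If the function $W$ has bounded support and $0\le W\le1$, then
\[\tr f_\delta(B+W)\le\tr f_\delta(B)+C\delta\Lambda_\delta\int W+o(1).\]
\end{lemma}

\begin{proof}
(a) Let $e_\xi=n^{-d/2}e^{i\xi\cdot x}$ for $\xi\in\frac{2\pi}n\mathbb Z^d$, and
write $\zeta=\cos\phi=\sum_\eta\zeta_\eta e_\eta$. On the span of
$\{e_\xi:|\xi|<1\}$ put $J=(f_\delta(B)/B)^{1/2}$, and define a Hermitian matrix $Y$ by
\[(v,Yv)=q[\sin\phi\,Jv].\]
The map $v\mapsto\sin\phi\,Jv$ is an $L^2$-contraction with values in $H^1_0(D)$.
By the min--max principle, each positive eigenvalue of $Y$ is at most the
corresponding eigenvalue of $1-H_D$. Hence
\[\tr f_\delta(1-H_D)\ge\tr f_\delta(Y)\ge\tr Y-\tr(Y-\delta)_+ .\]
The first trace on the right is
\[\tr Y=n^{-d}\sum_{|\xi|<1}J(\xi)^2
\Bigl(B(\xi)\int_\T\sin^2\phi-\int|\nabla\sin\phi|^2\Bigr).\]
For the second we use the IMS localization formula
\begin{equation}\label{ims}
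q[u]=q[u\sin\phi]+q[u\cos\phi]+\int|\nabla\phi|^2|u|^2 .
\end{equation}
It gives $(v,Yv)\le\delta\|v\|_2^2+\|B_-^{1/2}\zeta Jv\|_2^2$, and therefore
\[\tr(Y-\delta)_+\le n^{-d}\sum_{|\xi|<1}J(\xi)^2S(\xi),\qquad
S(\xi):=\sum_\eta B_-(\xi+\eta)|\zeta_\eta|^2 .\]

For $|\xi|<1$ we have
$B_-(\xi+\eta)\le3|\eta|^2+2|\eta|\,1_{\{B(\xi)/2<|\eta|\le1\}}$. Since $0\le\zeta\le1$,
\[2\sum_\eta(1-\cos\eta\cdot y)|\zeta_\eta|^2=\|\zeta(\cdot+y)-\zeta\|_2^2
\le|y|\int|\nabla\zeta| .\]
Averaging over a Gaussian $y$ of covariance $r^{-2}I$ gives
$\sum_{|\eta|>r}|\zeta_\eta|^2\le Cr^{-1}\int|\nabla\zeta|$. Summing over dyadic
shells in $\eta$, we obtain
\[S(\xi)\le3\int|\nabla\zeta|^2+C\log\frac e{B(\xi)}\int|\nabla\zeta| .\]
Moreover $S$ is bounded uniformly in $\xi$ and $n$, because
$\sum|\eta||\zeta_\eta|^2\le\|\nabla\zeta\|_2\|\zeta-\zeta(\infty)\|_2$. The error
terms are thus dominated by Riemann sums of a fixed bounded, Riemann integrable
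function. Part (a) follows from
\[\int_{|\xi|<1}\min\{1,\delta/B\}\log(e/B)\,d\xi\le C\delta\Lambda_\delta^2 .\]

(b) Let $\Pi_0,\dots,\Pi_3$ be the spectral projections of $B$ for
$(\delta,\infty)$, $[-\delta,\delta]$, $[-3,-\delta)$ and $(-\infty,-3)$. On the
kernel of $\Pi_0$ we have $W\le3\sum_{i=1}^3\Pi_iW\Pi_i$ as forms. By interlacing,
\[\tr f_\delta(B+W)\le\delta\tr\Pi_0+\sum_{i=1}^3\tr f_\delta\bigl(\Pi_i(B+3W)\Pi_i\bigr).\]
The term $i=1$ is at most $\tr\Pi_1(B_++3W)$, and the term $i=3$ vanishes. By the
Birman--Schwinger principle, the block $i=2$ has at most $3\tr W\Pi_2|B|^{-1}$
positive eigenvalues, each contributing at most $\delta$. Consequently
\[\tr f_\delta(B+W)\le\tr f_\delta(B)
+3n^{-d}\sum_{|\xi|\le2}\min\{1,\delta/|B(\xi)|\}\int W ,\]
and it remains to pass to the limit in the Riemann sum.
\end{proof}

\begin{lemma}\label{trunc}
{\rm(a)} For every $\chi\in\A$,
\[\Phi_\delta(z)\ge\int\bigl(\chi^2-C\Lambda_\delta^4z^{-1}|\nabla\chi|^2\bigr).\]
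Hence $F_\sigma(z)\ge M(C_{\sigma,d}/z)$ for $0<\sigma<1$.

{\rm(b)} Let $\chi$ be the function of Lemma \ref{upper} for $z=t_d$, and let
$\E:=\int\bigl(\chi^2(1-\chi^2)+|\nabla\chi|^2\bigr)$. Then
\[\Phi_\delta(1)\le\int\chi^2+C\Lambda_\delta^2\,\E.\]
Hence $F_\sigma(1)\le\int\chi^2+C_{\sigma,d}\,\E$ for $0<\sigma<1$.
\end{lemma}

\begin{proof}
The assertions about $F_\sigma$ follow from those about $\Phi_\delta$ by
\eqref{mix}, since $\Phi_1=F_1$.

(a) Take $z=1$, and apply Lemma \ref{torus}(a) with $D=\Omega$ and
$\phi=\pi\min\{\chi,\frac12\}$. Where $\chi<\frac12$ we have $\sin\phi\ge2\chi$ and
$|\nabla\cos\phi|\le\pi^2\chi|\nabla\chi|$; elsewhere $\sin\phi=1$. Letting
$n\to\infty$ gives
\[\Phi_\delta(1)\ge\int\chi^2+\int_{\{\chi<1/2\}}
\bigl(3\chi^2-C\Lambda_\delta^2\chi|\nabla\chi|-C\Lambda_\delta^2|\nabla\chi|^2\bigr).\]
Now complete the square.

(b) Fix a probability density $\varphi\in C_c^\infty(\R^d)$ with
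$\int|\nabla\varphi|\le\frac1{16}$, and let $\tilde\chi=\varphi*\chi$. Then
$|\nabla\tilde\chi|\le\frac1{16}$ and $\|\tilde\chi-\chi\|_2^2\le C\E$, so
$|\tilde\chi-\chi|\le\frac1{10}$ outside a set of measure at most $C\E$. We also have
$\rho=\rho_1\chi^2$ where $\chi<1$, and $\rho\le C$ everywhere, by comparison with
the free heat kernel. With $T=\{\frac15\le\tilde\chi\le\frac45\}$ and
$\Omega'=\Omega\cap\{\tilde\chi<\frac45\}$, it follows that
\begin{equation}\label{sets}
|T|\le C\E,\qquad\int_{\Omega'}\rho\le C\E,\qquad
\bigl|\{\tilde\chi>\tfrac15\}\bigr|\le\int\chi^2+C\E .
\end{equation}

Define two continuous, piecewise linear functions of $\tilde\chi$. The first,
$\psi$, rises from $0$ to $\frac\pi2$ on $\frac12\le\tilde\chi\le\frac35$. The
second, $\phi$, falls from $\frac\pi2$ to $0$ on $\frac15\le\tilde\chi\le\frac3{10}$.
Both are constant beyond these intervals, so $|\nabla\psi|,|\nabla\phi|\le1_T$. Set
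$W=|\nabla\psi|^2$ and $U=\{\tilde\chi>\frac25\}$.

The $L^2$-isometry $u\mapsto(u\sin\psi,u\cos\psi)$ maps $H^1_0(\Omega)$ into
$H^1_0(U)\oplus H^1_0(\Omega')$. By \eqref{ims} and the min--max principle,
\begin{equation}\label{split}
\tr f_\delta(1-H)\le\tr f_\delta(1-H_U+W)+\delta\,\N(2;\Omega').
\end{equation}
An eigenfunction of $\Omega'$ with eigenvalue below $2$ has at least half of its
squared norm in the span of $\{u_j:\lambda_j<t_d\}$, because $t_d\ge4$. By Bessel's
inequality, $\N(2;\Omega')\le2\int_{\Omega'}\rho\le C\E$.

The open set $D=\T\setminus\{\tilde\chi\ge\frac25\}$ is disjoint from $U$, so by
Dirichlet bracketing,
\[\tr f_\delta(1-H_U+W)\le\tr f_\delta(B+W)-\tr f_\delta(1-H_D).\]
Apply both parts of Lemma \ref{torus}, noting that
$\int_\T\sin^2\phi\ge n^d-|\{\tilde\chi>\frac15\}|$. The terms $\tr f_\delta(B)$
cancel, and as $n\to\infty$ we find
\[\tr f_\delta(1-H_U+W)\le\ell_\delta\bigl|\{\tilde\chi>\tfrac15\}\bigr|
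+C\delta\Lambda_\delta^2|T| .\]
Insert this in \eqref{split}, use \eqref{sets}, and divide by $\ell_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We must show that $F_\sigma(z)\le F_\sigma(tz)$.

\medskip\noindent\emph{Case I.} For $t\ge t_d$, Lemmas \ref{upper} and \ref{lower} give
\[F_1(z)\le M\Bigl(\frac\kappa z\Bigr)\le M\Bigl(\frac{1+d/2}{tz}\Bigr)\le F_1(tz).\]
The orders $\sigma>1$ follow from \eqref{iter}.

\medskip\noindent\emph{Case II.} Here the constants $c,C>0$ depend only on $\sigma$
and $d$. By Lemma \ref{trunc}(a) and scaling, it suffices to prove
\begin{equation}\label{goal}
F_\sigma(1)\le M(c).
\end{equation}
Fix $\theta=(\sigma_d+\sigma)/2$. We shall apply \eqref{bly} at order $\theta$ to a
subset of $\Omega$ that carries nearly all of the low spectrum.

Let $\rho,\rho_1,\chi$ be as in Lemma \ref{upper} for $z=t_d$, and let
$y=\sqrt{\rho/\rho_1}$. For a number $0<r\le\frac12$ to be chosen, put
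\[\omega=\{x\in\Omega:y>r^2\},\qquad\chi_*=\min\{1,y/r^2\}\in\A,\]
\[m=\int\chi_*^2,\qquad b=\int\bigl(\chi_*^2-\chi^2+|\nabla\chi|^2\bigr).\]
The difference $\chi_*^2-\chi^2$ equals $1-\chi^2$ on $\omega$ and $(r^{-4}-1)y^2$
elsewhere. Therefore
\begin{equation}\label{b}
|\omega|\le m,\qquad\E\le b,\qquad\int_{\{y<r\}}y^2\le2r^2b,\qquad
\int|\nabla\chi_*|^2\le r^{-4}b .
\end{equation}
By Case I and Lemma \ref{upper},
\begin{equation}\label{gain}
F_1(1)\le F_1(t_d)\le m-\frac\kappa{t_d}\,b .
\end{equation}
Since $\sigma<1$, there is a constant $p\in(0,1)$ with
$\pi_{\theta,\sigma}\ge p\,\pi_{\theta,1}$. From \eqref{iter}, the bound
$F_\theta(\,\cdot\,;\omega)\le|\omega|$, domain monotonicity and \eqref{gain}, we get
\begin{equation}\label{omega}
F_\sigma(1;\omega)\le pF_1(1;\omega)+(1-p)|\omega|\le m-cb .
\end{equation}

Next we estimate the cost of replacing $\Omega$ by $\omega$. For $\tau>0$ let
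\[I_\tau:=\frac{R_\tau(1)-R_\tau(1;\omega)}\tau
=\int_0^1(1-s)^{\tau-1}\bigl(\N(s)-\N(s;\omega)\bigr)\,ds ,\]
where the integrand is nonnegative. Recall that an element of
$H^1_0(\Omega)\cap C(\Omega)$ that vanishes on $\Omega\setminus\omega$ belongs to
$H^1_0(\omega)$. In particular $(2\chi-1)_+\in H^1_0(\omega)$. Since
$\chi^2-(2\chi-1)_+^2\le8\chi^2(1-\chi^2)$, Lemma \ref{trunc}(a) on $\omega$ gives
$F_\theta(1;\omega)\ge\int\chi^2-C\E$. With Lemma \ref{trunc}(b), this shows that
\[I_\theta\le Cb .\]

Let $h$ be $0$ where $y\le r^2$, $1$ where $y\ge r$, and $\log(y/r^2)/\log(1/r)$ in
between. Then $hu_j\in H^1_0(\omega)$, and as $0\le h\le1$ the variational principle gives
\[R_1(1;\omega)\ge\sum_{\lambda_j<1}q[hu_j]
=\sum_{\lambda_j<1}\int\bigl((1-\lambda_j)h^2-|\nabla h|^2\bigr)u_j^2 .\]
It follows from \eqref{b} that
\[I_1\le\int\bigl(1-h^2+|\nabla h|^2\bigr)\rho\le\epsilon(r)\,b,\qquad
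\epsilon(r):=\rho_1\bigl(2r^2+(\log r)^{-2}\bigr).\]
With $\alpha=(\sigma-\theta)/(1-\theta)$, H\"older's inequality gives
$I_\sigma\le I_\theta^{1-\alpha}I_1^\alpha\le C\epsilon(r)^\alpha b$. Neither this
$C$ nor the $c$ in \eqref{omega} depends on $r$, and $\epsilon(r)\to0$ as $r\to0$.
For a suitable $r=r(\sigma,d)$ we conclude that
\[F_\sigma(1)\le m-\frac c2b
\le\int\Bigl(\chi_*^2-\frac{cr^4}2|\nabla\chi_*|^2\Bigr),\]
which proves \eqref{goal}.

To see that the range of Case II is not empty, take $r=\frac12$ and any
$\sigma\in[\frac12,1)$. Inserting \eqref{gain} and the bound on $\Phi_\delta(1)$ from
Lemma \ref{trunc}(b) into \eqref{mix}, we obtain
$F_\sigma(1)\le m-c_db+C_d(1-\sigma)b$. When $1-\sigma\le c_d/C_d$ this is at most
$m\le|\Omega|$. Thus $\sigma_d<1$.

\medskip\noindent\emph{Case III.} We take $\theta=\sigma/2$ and fill the holes of
$\omega$. In the sphere $S^2=\R^2\cup\{\infty\}$ let $X=S^2\setminus\omega$, and let
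$X_\infty$ be the component of $X$ containing the connected set
$S^2\setminus\Omega$. The open set $\hat\omega=S^2\setminus X_\infty$ satisfies
$\omega\subset\hat\omega\subset\Omega$. Its complement is connected, so its
components are simply connected. By \eqref{tw} and \eqref{iter},
$F_\theta(\,\cdot\,;\hat\omega)\le|\hat\omega|$.

A component of a compact metric space is the intersection of its open and closed
neighborhoods. Hence $X\setminus X_\infty$ is the union of an increasing sequence of
compact sets $X_i\subset\Omega$ that are relatively open in $X$. The function
$\max\{\chi_*,1_{X_i}\}$ equals $1$ on the open set $\omega\cup X_i$ and equals
$\chi_*$ off $X_i$. It therefore lies in $\A$ and has no larger Dirichlet integral
than $\chi_*$. By weak convergence, the same is true of
$\hat\chi=\max\{\chi_*,1_{\hat\omega}\}$.

Replacing $(\omega,\chi_*)$ by $(\hat\omega,\hat\chi)$, also in the definitions of
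$m$ and $b$, preserves \eqref{b} and \eqref{gain}. The test functions of Case II
belong to $H^1_0(\omega)\subset H^1_0(\hat\omega)$, so the proof of \eqref{goal}
applies unchanged.
\end{proof}

The difference inequality of \cite{HH} says that $F_\sigma(z)\le F_{\sigma-1}(z)$
for $\sigma\ge2$. Lemmas \ref{lower} and \ref{upper} immediately give inequalities
in the opposite direction, again with coefficient $1$.

\begin{corollary}
For $\sigma\ge1$ and $t\ge(\sigma+\frac d2)/\kappa$ we have $F_1(z)\le F_\sigma(tz)$.
Moreover,
\[R_1(z)\le L_1z^{1+\frac d2}\,(4\pi s)^{\frac d2}\sum_ke^{-s\lambda_k}
\qquad\text{for }0<s\le\kappa/z .\]
\end{corollary}

Since $(4\pi s)^{d/2}\sum_ke^{-s\lambda_k}\le|\Omega|$, the last bound strengthens
the Berezin--Li--Yau inequality, and it involves only the spectrum.

\section{Weyl-type estimates with optimal constants}

As in \cite{HH}, we pass from $R_1$ to the means of the eigenvalues by a Legendre
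transform:
\[k\,\overline{\lambda_k}=\sup_{z>0}\bigl(kz-R_1(z)\bigr),\]
the supremum being attained at $z=\lambda_k$. Let $t=(k/j)^{2/d}$, so that
$kt=t^{1+d/2}j$. If $t\ge t_d$, Theorem \ref{main} gives
\[k\,\overline{\lambda_k}=\sup_{z>0}\bigl(ktz-R_1(tz)\bigr)
\le t^{1+\frac d2}\sup_{z>0}\bigl(jz-R_1(z)\bigr)=kt\,\overline{\lambda_j}.\]
We have proved the following.

\begin{corollary}\label{means}
For every bounded open set in $\R^d$ and all $k\ge t_d^{d/2}j$,
\begin{equation}\label{new2}
\overline{\lambda_k}\big/\overline{\lambda_j}\le\Bigl(\frac kj\Bigr)^{\frac2d}.
\end{equation}
\end{corollary}

For individual eigenvalues we reach the optimal coefficient up to an error that
decays faster than any power of $j/k$.

\begin{corollary}\label{single}
There is $c_d>0$ such that for every bounded open set in $\R^d$ and all $k\ge j$,
\begin{equation}\label{new1}
\lambda_{k+1}\big/\overline{\lambda_j}\le
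\Bigl(1+\frac2d+17\,e^{-c_d(k/j)^{1/(2d)}}\Bigr)\Bigl(\frac kj\Bigr)^{\frac2d}.
\end{equation}
\end{corollary}

\begin{proof}
Let $t=(k/j)^{2/d}$ and $\delta=\exp\bigl(1-(\kappa t/C)^{1/4}\bigr)$, with $C$ from
Lemma \ref{trunc}(a). It suffices to obtain the coefficient $1+\frac2d+6\delta$. If
$\delta>\frac12$, this follows from \eqref{hh1}.

Suppose $\delta\le\frac12$, so that $C\Lambda_\delta^4=\kappa t$. For
$z=(1+\frac2d)\overline{\lambda_j}$ we have
$R_1(z)\ge j(z-\overline{\lambda_j})=\frac2{d+2}jz$, and hence
$M(\kappa/z)\ge F_1(z)\ge j/(L_0z^{d/2})$. Let $Z>tz/(1-\delta)$. Using
$\ell_\delta\ge\delta L_0(1-\delta)^{d/2}$ and Lemma \ref{trunc}(a), we find
\[\N(Z)\ge\frac{\ell_\delta}\delta Z^{\frac d2}\Phi_\delta(Z)
\ge L_0\bigl((1-\delta)Z\bigr)^{\frac d2}M(\kappa/z)>jt^{\frac d2}=k .\]
Thus $\lambda_{k+1}\le tz/(1-\delta)\le(1+\frac2d+6\delta)\,t\,\overline{\lambda_j}$.
\end{proof}

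\section{Comparison with earlier universal bounds}

Table \ref{tab} sets the coefficients of $(k/j)^{2/d}$ obtained here beside those
of \cite{HH}. By the Weyl law, the coefficient in \eqref{new2} and the limiting
coefficient in \eqref{new1} cannot be lowered for any $\Omega$, however large $k/j$
is required to be.

\begin{table}[ht]
\centering
\caption{Coefficients of $(k/j)^{2/d}$ and the threshold $t_d$ (rounded up).}\label{tab}
\medskip
\begin{tabular}{|c|c|c|c|c|r|}
\hline
$d$&\eqref{hh2}&\eqref{new2}&\eqref{hh1}&\eqref{new1}, $k/j\to\infty$&$t_d$\\
\hline
1&1.157&1&5&3&602\\
2&1.125&1&3&2&1120\\
3&1.104&1&2.333&1.667&1700\\
4&1.089&1&2&1.5&2325\\
5&1.077&1&1.8&1.4&2989\\
\hline
\end{tabular}
\end{table}

Inequality \eqref{new2} does not extend to the whole range of \eqref{hh2}. Let
$\Omega$ consist of $j$ equal disjoint discs, and let $\beta=2.538\ldots$ be the
ratio $\lambda_2/\lambda_1$ of one disc. For $x=k/j\in[1,3]$ we have
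$\overline{\lambda_k}/\overline{\lambda_j}=(1+\beta(x-1))/x$. This exceeds $x$ when
$1<x<\beta-1$, whereas \eqref{hh2} applies from $x=\frac43$ on.

Several questions remain open. The threshold $t_d$ is surely far from optimal, and
for $k<t_d^{d/2}j$ we do not improve \eqref{hh2}. We have not determined the least
$\sigma$ for which \eqref{dil} holds for all $t\ge1$, nor decided the endpoint
$\sigma=\sigma_d$. At $\sigma=0$, inequality \eqref{dil} would give
$\lambda_k/\lambda_j\le(k/j)^{2/d}$ for all large $k/j$, a statement that implies
P\'olya's conjecture.

\end{document}
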